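# Markov additive friends and ladder processes: uniqueness and the inverse Wiener–Hopf problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döring, Trottner and Watson characterised the pairs of Markov additive subordinators ("friends") whose exponents multiply to the exponent of a Markov additive process (MAP). We replace their functional compatibility conditions by finitely many scalar ones, and determine exactly which friends are the ladder height processes of that MAP. To do so we show that the Wiener–Hopf factorisation of a non-degenerate irreducible MAP is unique up to a constant matrix, with no killing, moment, smoothness or non-lattice assumption. The matrix need not be diagonal, and we determine when it must be.

## 1. Previous results

Let $(\xi,J)$ be a possibly killed MAP on $\mathbb R\times\{1,\dots,n\}$, with exponent $\Psi$ defined by
$$\mathbb E_i[e^{\mathrm i\theta\xi_t};J_t=j]=(e^{t\Psi(\theta)})_{ij}.$$
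Write $\xi^{(j)}$ for its Lévy component in phase $j$ and $\Pi$ for its Lévy measure matrix. For $i\ne j$, $\Pi_{ij}(\{0\})$ is the rate of switching from $i$ to $j$ without a jump of $\xi$. Inequalities between vectors or matrices are entrywise.

A matrix function $\Psi$ is a MAP exponent if and only if its diagonal entries are exponents of possibly killed Lévy processes, its other entries are Fourier transforms of finite positive measures, and $\Psi(0)\mathbf 1\le0$ [4, Lemma A.1].

Suppose that $J$ is irreducible and that $\pi$ is the invariant law of its unkilled version. Put $\Delta_\pi=\operatorname{diag}\pi$. Let $\Phi^\pm$ be the Laplace exponents of the ascending and descending ladder height processes. As in [4], the ascending process records strict extrema and the descending process weak extrema. For a suitable normalisation of local times,
$$\Psi(\theta)=-\Delta_\pi^{-1}\Phi^-(\mathrm i\theta)^\top\Delta_\pi\Phi^+(-\mathrm i\theta).\tag{1}$$
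This is the Wiener–Hopf factorisation [4, Theorem 2.1], which builds on [2, 6].

The inverse problem asks which pairs $\Phi^\pm$ arise in this way. The best previous results are as follows.

* **Friendship.** Vigon [9] for $n=1$, and Döring, Trottner and Watson [4, Theorem 1.4] for all $n$, characterised when the right side of (1) is a MAP exponent. The criterion is a monotonicity condition together with "$\pi$-compatibility". It does not say that the given factors are the ladder exponents.
* **Identification for $n=1$.** Döring, Savov, Trottner and Watson [5] proved that the factorisation is unique. Hence friends are always ladder processes when $n=1$.
* **Identification for $n\ge2$.** Theorem 5.7 of [4] requires both the friends and the unknown ladder processes to be irreducible. Without killing, all four processes must also have finite mean. Moreover, in each phase their exponents must diverge at infinity in the closed half-plane, or be compound Poisson with absolutely continuous jumps.

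I know of no later improvement for $n\ge2$.

## 2. Results

A *Bernstein matrix* is the Laplace exponent of a MAP subordinator $(H,J^H)$. It has the form
$$F(z)=F(0)+zD+\int_{(0,\infty)}(1-e^{-zy})\,\Lambda(dy),\qquad\Re z\ge0.$$
Here $D=\operatorname{diag}(d_i)\ge0$, $\Lambda$ is a matrix of positive measures integrating $1\wedge y$, $F(0)\mathbf 1\ge0$, and
$$a_{ij}:=-F_{ij}(\infty)=-F_{ij}(0)-\Lambda_{ij}(0,\infty)\ge0\qquad(i\ne j).$$
Values at $\infty$ are limits along the real axis. Hats mark the data of a second Bernstein matrix $\hat F$. Set
$$A(z)=\hat F(-z)^\top F(z),\qquad z\in\mathrm i\mathbb R.$$

We call $(F,\hat F)$ *friends* if $A(0)^\top\mathbf 1\ge0$ and $-A(-\mathrm i\theta)$ is the exponent of a MAP $(\xi,J)$, the *bonding MAP*. Then $(\hat F,F)$ are also friends, with product $A(-z)^\top$ and components $-\xi^{(j)}$.

With $F=\Delta_\pi\Phi^+$ and $\hat F=\Phi^-$, this is the $\pi$-friendship of [4]. Dropping the factor $\Delta_\pi^{-1}$ in (1) only changes the speed of time in each phase.

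### A simpler criterion for friendship

On $[0,\infty)$ let $\chi(du)=D\delta_0(du)+(F(0)+\Lambda(u,\infty))\,du$. Define matrices of locally finite signed measures on $(0,\infty)$ by
$$\Upsilon(B)=\iint 1_B(y-u)\,\hat\chi(du)^\top\Lambda(dy),\qquad \hat\Upsilon(B)=\iint 1_B(y-u)\,\chi(du)^\top\hat\Lambda(dy).$$

**Theorem A.** *Two Bernstein matrices are friends if and only if:*

* **(F1)** *$\Upsilon$ and $\hat\Upsilon$ have entrywise nonincreasing densities $\upsilon$ and $\hat\upsilon$;*
* **(F2)** *for $i\ne j$, $\ \hat d_ia_{ij}=d_j\hat a_{ji}$ and $\upsilon_{ij}(0+)+\hat\upsilon_{ji}(0+)\le-A_{ij}(0)$;*
* **(F3)** *$A(0)\mathbf 1\ge0$ and $A(0)^\top\mathbf 1\ge0$.*

*In that case $\Pi(x,\infty)=\upsilon(x)$ and $\Pi(-\infty,-x)=\hat\upsilon(x)^\top$ for a.e. $x>0$.*

Conditions (F1), (F3) and the formula for $\Pi$ come from [4]. There one must also verify that certain densities are càdlàg or are tails of signed measures. One must further verify that $n(n-1)$ differences of convolutions are distribution functions of finite signed measures, with bounds on their atoms. The scalar conditions (F2) replace all of this.

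### Friends give the first passage laws

Let $\tau_x=\inf\{t:\xi_t>x\}$, with $\tau_x=\infty$ if killing comes first, and put
$$K_x(dy)_{ij}=\mathbb P_i(\xi_{\tau_x}-x\in dy,\ J_{\tau_x}=j,\ \tau_x<\infty).$$
Define $K^H_x$ in the same way for the subordinator with exponent $F$. A *conservative class* is a closed communicating class of $J$ without killing.

**Theorem B.** *Let $(F,\hat F)$ be friends with $\det A\not\equiv0$. The following are equivalent.*

1. *$K_x=K_x^H$ for all $x\ge0$.*
2. *$F_{ij}\equiv0$ whenever $i$ lies in a conservative class and $j$ lies outside that class.*

*In particular, both hold if $J$ is irreducible or has no conservative class. They imply the Pecherskii–Rogozin type identity*
$$\int_0^\infty e^{-qx}\int e^{-sy}K_x(dy)\,dx=\frac{I-F(q)^{-1}F(s)}{q-s},\qquad q,s>0,\ q\ne s.\tag{2}$$

For $n=1$, the hypothesis $\det A\not\equiv0$ excludes only the zero process, for which uniqueness plainly fails.

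### All factorisations

Let $N=\{j:F_{jj}(\infty)<\infty\}$ be the set of phases in which $H$ stays constant for a positive time. Call $F$ **strict** if
$$a_{ij}=0\quad\text{for all }j\in N,\ i\ne j.$$
This means that $H$ enters such phases only by positive jumps. Define a constant matrix $T_F$ by its columns:
$$T_Fe_j=F(\infty)e_j\quad(j\in N),\qquad T_Fe_j=F_{jj}(1)e_j\quad(j\notin N).$$
Thus $F$ is strict exactly when $T_F$ is diagonal.

A *factorisation* of $A$ is a pair of Bernstein matrices with product $A$. The pairs $(\Delta F,\Delta^{-1}\hat F)$, with $\Delta$ positive diagonal, are *equivalent*; they correspond to renormalising local times. Phase $j$ is *upward regular* if $0$ is regular for $(0,\infty)$ for $\xi^{(j)}$. Downward regularity is defined with $(-\infty,0)$.

**Theorem C.** *Let $(F,\hat F)$ be friends with $\det A\not\equiv0$. Suppose that $J$ is irreducible or has no conservative class.*

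* **(a)** *Every factorisation of $A$ is $(CF,C^{-\top}\hat F)$ for a constant invertible real matrix $C$.*
* **(b)** *The pair $(T_F^{-1}F,T_F^\top\hat F)$ is a factorisation with strict first factor. It is the only one up to equivalence.*
* **(c)** *All factorisations are equivalent if and only if both $F$ and $\hat F$ are strict.*
* **(d)** *Suppose that no component is compound Poisson or zero, or that $\Pi$ has no atoms in $(0,\infty)$. Then all factorisations are equivalent if and only if $\Pi_{ij}(\{0\})=0$ whenever $i\ne j$, $i$ is downward irregular and $j$ is upward irregular.*

For example, uniqueness up to equivalence holds whenever all components have unbounded variation. For $n=1$ we obtain a new, probabilistic proof of the theorem of [5].

### The inverse problem

**Theorem D.** *Let $\Phi^\pm$ be Bernstein matrices and $\pi$ a positive probability vector. Put $F=\Delta_\pi\Phi^+$ and $\hat F=\Phi^-$, and suppose $\det A\not\equiv0$. The following are equivalent.*

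1. *There is an irreducible MAP with invariant law $\pi$ whose ladder height exponents, normalised as in (1), are $\Phi^\pm$.*
2. *(F1) and (F2) hold, $A(0)$ is irreducible, $A(0)\mathbf 1=A(0)^\top\mathbf 1\ge0$, and $\Phi^+$ is strict.*

Here every $1\times1$ matrix counts as irreducible.

**Example 1: strictness cannot be dropped.** For $0\le\beta\le2$, let
$$F(z)=\begin{pmatrix}z+3+\beta&-2\beta\\-1/2&1\end{pmatrix},\qquad \hat F(z)=\begin{pmatrix}1&-1/2\\2\beta-4&z+5-\beta\end{pmatrix}.$$
These are Bernstein matrices, and for every $\beta$,
$$A(z)=\begin{pmatrix}5+z&-4\\-4&5-z\end{pmatrix}.$$
The bonding MAP moves with velocity $\pm1$, reverses at rate $4$ and is killed at rate $1$. Different values of $\beta$ give inequivalent pairs, and only $\beta=0$ gives the ladder pair.

For $0<\beta<2$ both factors are irreducible. So [4, Theorem 5.1], which asserts uniqueness up to equivalence among irreducible factors of a killed MAP, needs the correction given by Theorem C. Its proof uses [4, Lemma A.5], which overlooks atoms at zero of the transition jumps.

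**Example 2: condition 2 of Theorem B can fail.** For $0<r\le1$,
$$F(z)=\begin{pmatrix}z&0\\-r&1\end{pmatrix},\qquad \hat F(z)=\begin{pmatrix}1&-r\\0&z\end{pmatrix}$$
have product $\operatorname{diag}(z,-z)$. From phase 2, $\xi$ never rises, whereas $H$ passes every level with probability $r$.

**Methods.** Section 4 follows the distributional approach of [9, 4]. Section 5 identifies a factor by optional stopping, an idea used for Markov chains and fluid models in [1, 8]. The main work is to exclude loss of mass at infinity and to control creeping. Both follow from positivity properties of the other factor. The theorem (1) is used only for Theorem D.

## 3. Operators and potentials

We use the F. and M. Riesz theorem in the following form.

**(R)** A function that is holomorphic on $\Re z>0$, is continuous and of polynomial growth on $\Re z\ge0$, and vanishes on a subset of $\mathrm i\mathbb R$ of positive measure, vanishes identically.

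In particular, if $\det A\not\equiv0$, then $F$, $\hat F$ and $A$ are invertible a.e. on $\mathrm i\mathbb R$.

Let $\mathcal C$ be the space of smooth vector-valued functions on $\mathbb R$ that are bounded together with each derivative. We write $f(x,i)=f_i(x)$ and set $f=0$ after killing. Let $P_t(dy)_{ij}=\mathbb P_i(H_t\in dy,J^H_t=j)$. On $\mathcal C$ define
$$\begin{aligned}
\mathcal Ff(x)&=F(0)f(x)-Df'(x)+\int\Lambda(dy)\,[f(x)-f(x+y)],\\
\mathcal Bf(x)&=\hat F(0)^\top f(x)+\hat Df'(x)+\int\hat\Lambda(dy)^\top[f(x)-f(x-y)],\\
P_tf(x)&=\int P_t(dy)f(x+y),\qquad Q_tf(x)=\int\hat P_t(dy)^\top f(x-y).
\end{aligned}$$
Note that $\mathcal Bf(x)$ depends only on the values of $f$ on $(-\infty,x]$.

On exponentials $e^{-zx}v$ with $z\in\mathrm i\mathbb R$, the operators $\mathcal F$ and $\mathcal B$ act as $F(z)$ and $\hat F(-z)^\top$. Hence
$$f-P_tf=\int_0^tP_r\mathcal Ff\,dr,\qquad f-Q_tf=\int_0^tQ_r\mathcal Bf\,dr.\tag{3}$$
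For friends, the generator of the bonding MAP is
$$\mathcal L=-\mathcal B\mathcal F.\tag{4}$$
Indeed, (3) and (4) hold on exponentials, so on $C_c^\infty$ by Fourier inversion, and then on $\mathcal C$ by smooth truncation and dominated convergence.

Let $U=\int_0^\infty P_t\,dt$ and $Uf(x)=\int U(dy)f(x+y)$.

**Lemma 1.** *Suppose $\det F\not\equiv0$. Then almost surely $H$ is killed or tends to $\infty$, and*
$$F(s)^{-1}=\int e^{-sy}U(dy),\qquad s>0.$$
*This matrix is nonnegative with positive diagonal. For $f\in C_c^\infty$ we have $Uf\in\mathcal C$ and $\mathcal FUf=f$.*

*Proof.* By analyticity, $F(s_0)$ is invertible for some $s_0>0$. Then
$$\int_0^Re^{-tF(s_0)}dt=F(s_0)^{-1}(I-e^{-RF(s_0)})$$
is bounded in $R$. So $U$ is locally finite, which gives the first assertion.

By the strong Markov property, $U_{ij}[x,x+1]\le\max_kU_{kj}[0,1]$. Hence $Uf\in\mathcal C$, and $\int e^{-sy}U(dy)=\int_0^\infty e^{-tF(s)}dt$ is finite and equals $F(s)^{-1}$. Finally, differentiate $Uf-P_tUf=\int_0^tP_rf\,dr$ at $t=0$ and use (3). ∎

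**Lemma 2 (minimum principle).** *Suppose $\det\hat F\not\equiv0$. If $g\in\mathcal C$ vanishes at $-\infty$ and $\mathcal Bg\ge0$ on $(-\infty,x]$, then*
$$g(x)=\int\hat U(dy)^\top\mathcal Bg(x-y)\ge0.$$

*Proof.* By Lemma 1, $\hat P_t[0,r]\to0$ for each $r$, so $Q_tg(x)\to0$. Apply monotone convergence in (3). ∎

Fix a smooth $\eta:\mathbb R\to[0,1]$ that is supported in $[-1,1]$, equals $1$ near $0$, and is nondecreasing on $(-\infty,0]$.

## 4. Proof of Theorem A

For scalar test functions put $S(\varphi)=-\mathcal B\mathcal F(\varphi I)(0)$. This is a real matrix of tempered distributions. It has Fourier transform $-A(-\mathrm i\theta)$ and satisfies $\|S(\varphi)\|\le c\|\varphi\|_{C^2}$.

*Away from zero.* Let $\varphi\in C_c^\infty(0,\infty)$ and $g=-\mathcal F(\varphi I)$. For $x\le0$ we have $g(x)=\int\varphi(x+y)\Lambda(dy)$. So $g(-\infty)=0$ and $g'$ is integrable on $(-\infty,0]$. Writing $g(0)$ and $g(0)-g(-y)$ as integrals of $g'$ gives
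$$S(\varphi)=\mathcal Bg(0)=\int\hat\chi(du)^\top g'(-u)=\int\varphi'\,d\Upsilon.$$
Thus $S=-\Upsilon'$ on $(0,\infty)$. The variation of $\hat\chi$ on unit intervals is uniformly bounded, so the variation of $\Upsilon$ on $[x,x+1]$ is $O(\|\Lambda[x,\infty)\|)$, which tends to $0$. Exchanging $F$ and $\hat F$ reflects and transposes $S$.

It follows that (F1) holds if and only if $S$ restricts to a matrix $\mu$ of positive measures on $\mathbb R\setminus\{0\}$. In that case the tails of $\mu$ are $\upsilon$ and $\hat\upsilon^\top$. For friends, (4) shows that $S=\Pi$ off zero. This proves that (F1) is necessary, and gives the formula for $\Pi$. Assume (F1) from now on.

*Diagonal entries.* The functions $x^2\eta(x)(1-\eta(x/\varepsilon))$ are bounded in $C^2$ as $\varepsilon\downarrow0$. So $\mu$ integrates $1\wedge x^2$. A distribution supported at $0$ has a polynomial Fourier transform, and therefore
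$$-A_{ii}(-\mathrm i\theta)=p_i(\mathrm i\theta)+\int\big(e^{\mathrm i\theta x}-1-\mathrm i\theta x1_{|x|\le1}\big)\mu_{ii}(dx)$$
for a real polynomial $p_i$.

The integral is $o(\theta^2)$, and $F(z)=zD+o(|z|)$. Hence $p_i(w)=\hat d_id_iw^2+b_iw-A_{ii}(0)$ with $b_i$ real. Also $A_{ii}(0)=\sum_k\hat F_{ki}(0)F_{ki}(0)\ge0$. So each diagonal entry is the exponent of a possibly killed Lévy process.

*Off-diagonal entries.* Let $i\ne j$. Friendship and (F2) each force $\mu_{ij}$ to be finite, so assume that it is. Then
$$A_{ij}(z)=p_{ij}(z)-\int e^{-zx}\mu_{ij}(dx)$$
for a polynomial $p_{ij}$. Off-diagonal entries of Bernstein matrices are bounded, so as $|z|\to\infty$ in $\mathrm i\mathbb R$,
$$A_{ij}(z)/z=-\hat d_iF_{ij}(z)+d_j\hat F_{ji}(-z)+o(1).$$
Thus $\deg p_{ij}\le1$. The averages of $F_{ij}(z)$ and $\hat F_{ji}(-z)$ over $z\in\mathrm i[R,2R]$ tend to $-a_{ij}$ and $-\hat a_{ji}$. Consequently
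$$p_{ij}(z)=(\hat d_ia_{ij}-d_j\hat a_{ji})z+A_{ij}(0)+\upsilon_{ij}(0+)+\hat\upsilon_{ji}(0+).$$
Now $-A_{ij}$ is the transform of a finite positive measure exactly when $p_{ij}$ is a nonpositive constant. This is (F2).

The only remaining requirements for friendship are (F3). ∎

## 5. Proof of Theorem B

If $E$ is a conservative class, then
$$0\le\mathbf 1^\top A(0)1_E=\sum_{i\notin E,\,j\in E}A_{ij}(0).$$
All the terms are nonpositive, so $J$ cannot enter $E$ from outside. Thus $A$ is block diagonal with respect to $E$ and $E^c$.

Assume condition 2. Fix $x\ge0$ and put $Y_t=(\xi_t-x,J_t)$. For $0\le f\in C_c^\infty$, Lemma 1, (4) and Dynkin's formula give
$$(Uf)_i(-x)=\mathbb E_i\,Uf(Y_{t\wedge\tau_x})+\mathbb E_i\int_0^{t\wedge\tau_x}\mathcal Bf(Y_r)\,dr.\tag{5}$$

**Step 1: no loss at infinity.** We show that
$$\liminf_{t\to\infty}\mathbb E_i[Uf(Y_t);\,t<\tau_x]=0.\tag{6}$$

On a conservative class let $p_j=\mathbb P_j(\sup\xi=\infty)$. The martingale $p_{J_t}$ converges to $1_{\{\sup\xi=\infty\}}$, and $J$ is recurrent. So $p\equiv0$ or $p\equiv1$ on the class. Let $W$ be the union of the conservative classes with $p\equiv0$. From a phase outside $W$, the process a.s. is killed or passes $x$, and (6) follows because $Uf$ is bounded.

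To treat $W$, choose a smooth nondecreasing $\rho$ with $\rho=0$ on $(-\infty,0]$ and $\rho=1$ on $[1,\infty)$. Put
$$h_j(y)=1_W(j)\,\mathbb E_j\,\rho(y+\sup\xi).$$
Then $h\in\mathcal C$, both $h$ and $h'$ vanish at $-\infty$, and $h=1$ on $[1,\infty)\times W$. The Markov property and $\sup_{r\ge t}\xi_r\le\sup\xi$ give $\mathcal Lh\le0$.

Therefore $g=\mathcal Fh$ vanishes at $-\infty$ and satisfies $\mathcal Bg\ge0$. Lemma 2 yields $\mathcal Fh\ge0$, so $P_th\le h$ by (3). By condition 2, $J^H$ cannot leave $W$. Letting $t\to\infty$ and using Lemma 1, we get
$$\mathbb P_i(H\text{ is never killed})\le h_i(y),\qquad i\in W.$$
The right side tends to $0$ as $y\to-\infty$. So the finite chain $J^H$ is killed a.s. from $W$, and the rows of $U$ indexed by $W$ consist of finite measures.

It follows that $1_WUf(y)=\int e^{\mathrm i\theta y}\psi(\theta)\,d\theta$ for an integrable $\psi$. Write $\Psi(\theta)=-A(-\mathrm i\theta)$. For $i\in W$,
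$$\frac1R\int_0^R\mathbb E_i\,Uf(Y_t)\,dt=\int e^{-\mathrm i\theta x}\Big(\frac1R\int_0^Re^{t\Psi(\theta)}dt\;\psi(\theta)\Big)_id\theta.$$
The inner average is bounded, and for a.e. $\theta$ it equals $R^{-1}\Psi(\theta)^{-1}(e^{R\Psi(\theta)}-I)$. By dominated convergence the whole expression tends to $0$ as $R\to\infty$. Since $Uf\ge0$, this proves (6).

**Step 2: the open half-line.** If $f$ is supported in $(0,\infty)$, then $\mathcal Bf=0$ on $(-\infty,0]$. So (5) and (6) give $Uf(-x)=\int K_x(dy)Uf(y)$. That is,
$$(K_x*U)(dy)=U(x+dy)\quad\text{on }(0,\infty).\tag{7}$$

**Step 3: the boundary point.** Take $f(y)=\eta(y/\varepsilon)e_j$. This function is nondecreasing on $(-\infty,0]$. So for $y\le0$ the drift and jump terms of $\mathcal Bf(y)$ are nonnegative, and
$$\mathcal Bf(y)\ge\hat F(0)^\top f(y)\ge-c\,1_{[-\varepsilon,0]}(y)\mathbf 1,$$
with $c$ independent of $\varepsilon$. As $\varepsilon\downarrow0$, $Uf(y)\to U(\{-y\})e_j$ boundedly. Discarding the nonnegative contribution of $\{t<\tau_x\}$ to the first expectation in (5), we obtain
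$$\sum_k\mathbb P_i\big(\tau_x\le t,\ Y_{\tau_x}=(0,k)\big)U_{kj}(\{0\})\le U_{ij}(\{x\})+c\int_0^t\mathbb P_i(\xi_r=x)\,dr.$$
Outside a countable set of $x$, the right side vanishes for all $i,j,t$. For such $x$, both sides of (7) give zero mass to $\{0\}$. So (7) holds on $[0,\infty)$.

**Step 4: conclusion.** Apply the strong Markov property to $H$ at its first passage above $x$. This shows that $K^H_x$ also satisfies (7) on $[0,\infty)$ whenever $U(\{x\})=0$. Hence, for all but countably many $x$, both $K_x$ and $K^H_x$ have Laplace transform
$$\Big(\int_{(x,\infty)}e^{-s(y-x)}U(dy)\Big)F(s).\tag{8}$$
By right-continuity of paths, both kernels are weakly right-continuous in $x$. So they agree for every $x\ge0$.

Integrating (8) against $e^{-qx}dx$ gives $(F(s)^{-1}-F(q)^{-1})F(s)/(q-s)$, which is (2). For $K^H$ this calculation does not use condition 2.

**Necessity of condition 2.** Assume condition 1, and let $E$ be a conservative class. Blocks refer to $E$ and $E^c$. Each $K_x$ is block diagonal. By (2) for $K^H$, so is $G(z)=F(1)^{-1}F(z)$.

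Therefore $\hat F(-z)^\top F(1)=A(z)G(z)^{-1}$ is block diagonal a.e. on $\mathrm i\mathbb R$, and by (R) also at $z=-1$. Its inverse $F(1)^{-1}\hat F(1)^{-\top}$ is then block diagonal. This is a product of nonnegative matrices with positive diagonals, so each factor is block diagonal. Hence so is $F=F(1)G$. ∎

## 6. Moving the jumps of size zero

The next two lemmas are a matrix version of the classical passage between weak and strict ladder heights [7, Chapter XII].

**Lemma 3.** *Let $F$ be a Bernstein matrix with $\det F\not\equiv0$.*

1. *$T_F$ has positive diagonal, nonpositive off-diagonal entries and a nonnegative inverse, and $T_F\ge F(0)$.*
2. *$F^\circ:=T_F^{-1}F$ is a strict Bernstein matrix with the same set $N$, and $F^\circ(\infty)e_j=e_j$ for $j\in N$.*
3. *If $G=CF$ is Bernstein and $C$ is invertible, then $G^\circ=\Delta F^\circ$ with $\Delta$ positive diagonal.*

*Proof.* Write $T=T_F$. Its off-diagonal entries are nonpositive, and $T\ge F(1)\ge F(0)$. The vector $v=F(1)^{-1}\mathbf 1$ is positive by Lemma 1, and $Tv\ge\mathbf 1$. So $T$ is a nonsingular M-matrix, which proves part 1.

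For $j\in N$,
$$F^\circ(z)e_j=e_j-\int_{(0,\infty)}e^{-zy}\,T^{-1}\Lambda(dy)e_j.\tag{9}$$
For $j\notin N$, write $F(z)e_j=F_{jj}(z)e_j-m_j(z)$, where $m_j$ is the transform of a vector of finite positive measures on $[0,\infty)$. Then
$$F^\circ(z)e_j=\frac{F_{jj}(z)}{F_{jj}(1)}e_j-T^{-1}m_j(z).$$
Together with $F^\circ(0)\mathbf 1=T^{-1}F(0)\mathbf 1\ge0$, these formulas prove part 2.

For part 3, note that $N$ indexes the bounded columns, so it is the same for $F$ and $G$. Write $G^\circ=\Delta F^\circ$ with $\Delta$ invertible. For $j\in N$, evaluation at $\infty$ gives $\Delta e_j=e_j$. For $j\notin N$,
$$\Delta e_j=\lim_{s\to\infty}G^\circ(s)e_j/F^\circ_{jj}(s),$$
which is a nonnegative multiple of $e_j$. It is nonzero because $\Delta$ is invertible. ∎

**Lemma 4.** *Let $(F,\hat F)$ be friends with $\det A\not\equiv0$, and let $\hat T=T_{\hat F}$. Then $G=\hat T^\top F$ is Bernstein. Hence $(G,\hat G)$, with $\hat G=\hat F^\circ$, is a factorisation of $A$.*

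*Proof.* The function $G$ has the integral form of a Bernstein matrix, with drift $\hat T^\top D$ and signed jump measure $\Gamma=\hat T^\top\Lambda$. We check the four sign conditions. Put $\mathcal G=\hat T^\top\mathcal F$. Let $\mathcal B^\circ$ and $\hat U^\circ$ be the backward operator and the potential of $\hat G$. Then $\mathcal L=-\mathcal B^\circ\mathcal G$.

*Drift.* The $(i,j)$ entry is $\hat T_{ji}d_j$, which is nonnegative for $i=j$. Let $i\ne j$. The entry vanishes if $i\notin\hat N$. If $i\in\hat N$, then $\hat d_i=0$, and (F2) gives $\hat T_{ji}d_j=-\hat a_{ji}d_j=-\hat d_ia_{ij}=0$.

*Jumps.* Let $0\le f\in C_c^\infty$ be supported in $(0,\infty)$, and put $g=-\mathcal Gf$. For $x\le0$,
$$\mathcal B^\circ g(x)=\mathcal Lf(x)=\int\Pi(dw)f(x+w)\ge0.$$
Since $g(0)=\int\Gamma(dy)f(y)$, Lemma 2 gives
$$\Gamma(dy)=\int\hat U^\circ(du)^\top\,\Pi(u+dy)\ge0,\qquad y>0.\tag{10}$$
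For ladder processes this is the inverse friendly equation of [9, 3]. The derivation just given applies to any factorisation.

*Off-diagonal rates.* We need $\Gamma_{ij}(0,\infty)\le-G_{ij}(0)$ for $i\ne j$. If $i\notin\hat N$, row $i$ of $G$ is a positive multiple of row $i$ of $F$, and this is clear. If $i\in\hat N$, then (9) gives
$$\hat G_{ki}(z)=\delta_{ki}-\int e^{-zu}\nu_k(du)\tag{11}$$
with finite positive measures $\nu_k$ on $(0,\infty)$.

Fix $r>0$. Take a smooth $\varphi:\mathbb R\to[0,1]$ that is supported in $[-\varepsilon,2r]$, is nondecreasing on $(-\infty,0]$, and equals $1$ on $[0,r]$. Put $g=-\mathcal G(\varphi e_j)$. Row $i$ of $\mathcal B^\circ g=\mathcal L(\varphi e_j)$ at $0$ reads
$$g_i(0)=\int\varphi\,d\Pi_{ij}+\sum_k\int g_k(-u)\,\nu_k(du).$$
By the signs already proved, $g_k(-u)\ge0$ for $u>\varepsilon$, and $g_k(-u)\ge-|G_{kj}(0)|-\Gamma_{kj}(r,\infty)$ for $0<u\le\varepsilon$. Hence, with $c_r$ independent of $\varepsilon$,
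$$-G_{ij}(0)-\Gamma_{ij}(2r,\infty)\ \ge\ g_i(0)\ \ge\ -c_r\sum_k\nu_k(0,\varepsilon].$$
Let $\varepsilon\downarrow0$, and then $r\downarrow0$.

*Killing.* Let $w=G(0)\mathbf 1$. Since $\hat G(0)^\top w=A(0)\mathbf 1\ge0$, we have $w\ge e^{-t\hat G(0)^\top}w$. The substochastic semigroup $e^{-t\hat G(0)}$ converges to some $M\ge0$ with $\hat G(0)M=0$. Then $\hat TM\ge\hat F(0)M=\hat T\hat G(0)M=0$. Therefore
$$w\ge M^\top w=(\hat TM)^\top F(0)\mathbf 1\ge0.\qquad∎$$

## 7. Proofs of Theorems C and D

We first note that, under the hypotheses of Theorem C,
$$N=\{\text{upward irregular phases}\},\qquad\hat N=\{\text{downward irregular phases}\}.\tag{12}$$
Indeed, for any MAP, $K_0(\{0\})_{jj}=1$ if $j$ is upward regular. Otherwise it equals $0$, by Blumenthal's law and the strong Markov property. For $H$, phase $j$ is upward regular exactly when $j\notin N$. Now apply Theorem B to $(F,\hat F)$ and to $(\hat F,F)$.

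**Proof of Theorem C.**

(a) Let $(G,\hat G)$ be another factorisation. By (2), $G(1)^{-1}G(s)=F(1)^{-1}F(s)$ for $s>0$. So $G=CF$ with $C=G(1)F(1)^{-1}$. Cancelling $F$ a.e. on $\mathrm i\mathbb R$ and using (R) gives $C^\top\hat G=\hat F$.

(b) Existence follows from Lemmas 3 and 4, with the two factors exchanged. If $(G,\hat G)$ is a factorisation with $G$ strict, then (a) and Lemma 3 give $G=T_G\Delta F^\circ$. Here $T_G\Delta$ is positive diagonal, and by (a) the second factors correspond.

(c) By (b) and Lemma 4, there is a factorisation with strict first factor, and one with strict second factor. Equivalence preserves strictness, so the condition is necessary.

Conversely, suppose that $T_F$ and $T_{\hat F}$ are diagonal. Let $(G,\hat G)=(CF,C^{-\top}\hat F)$ be a factorisation. By Lemma 3,
$$C=T_G\Delta T_F^{-1},\qquad C^{-\top}=T_{\hat G}\Delta'T_{\hat F}^{-1},$$
with $\Delta,\Delta'$ positive diagonal. The first identity gives $C^{-1}\ge0$. The second shows that the off-diagonal entries of $C^{-1}$ are nonpositive. So $C$ is positive diagonal.

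(d) Take $(G,\hat G)$ from Lemma 4. Since $\hat G$ is strict, (c) shows that uniqueness holds exactly when $G_{ij}(\infty)=0$ for all $j\in N$ and $i\ne j$. Fix such $i$ and $j$.

Suppose $i\notin\hat N$. By (b), $T_G^\top\hat G$ is Bernstein. Its $(j,i)$ entry, which equals $G_{ij}(\infty)\hat G_{ii}(s)+O(1)$, is therefore bounded. So $G_{ij}(\infty)=0$.

Suppose $i\in\hat N$. By (11),
$$A_{ij}(z)=G_{ij}(z)-\sum_kG_{kj}(z)\int e^{zu}\nu_k(du).$$
All terms are transforms of finite signed measures. Comparing atoms at zero gives
$$-G_{ij}(\infty)=\Pi_{ij}(\{0\})+\sum_k\sum_{y>0}\nu_k(\{y\})\,\Gamma_{kj}(\{y\}).$$
By (12), it remains to show that the double sum vanishes.

If $\Pi$ has no atoms in $(0,\infty)$, this follows from (10). Otherwise no component is compound Poisson or zero. Then each $A_{kk}$ is unbounded, so $N\cap\hat N=\emptyset$, and each $k$ falls under one of two cases.

* If $k\notin\hat N$, the subordinator of $\hat G$ is strictly increasing in phase $k$. So every $\hat U^\circ_{lk}$ is atomless, and by (10) so is $\Gamma_{kj}$.
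* If $k\notin N$, the same argument for the pair $(\hat G,G)$ shows that $\nu_k$ is atomless. ∎

**Proof of Theorem D.**

(1 ⇒ 2) Invariance of $\pi$ is the identity $A(0)\mathbf 1=A(0)^\top\mathbf 1$. So by (1) the pair $(F,\hat F)$ are friends, with $A(0)$ irreducible. Theorem A gives every condition except strictness.

By (12), the phases in $N$ are upward irregular. In the construction of the strict ladder process [4, Section 2], local time in such a phase grows, after time zero, only when $\xi$ strictly exceeds its previous supremum. So the ladder process enters that phase only by a positive jump. Thus $\Phi^+$ is strict.

(2 ⇒ 1) By Theorem A, formula (1) defines an irreducible MAP with invariant law $\pi$. Let $\Phi^\pm_*$ be its ladder exponents, normalised as in (1). By the first implication, $(\Delta_\pi\Phi^+_*,\Phi^-_*)$ is a factorisation of $A$ with strict first factor. So is $(F,\hat F)$.

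Theorem C(b) gives $\Phi^+=\Delta\Phi^+_*$ and $\Phi^-=\Delta^{-1}\Phi^-_*$ for a positive diagonal $\Delta$. This is a renormalisation of the local times that preserves (1). ∎
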